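# Phylogenies without a substitution model: Self-calibration in the large-tree limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sites in a genome evolve at different speeds, under different substitution processes, and in response to states that are never observed. Guarantees for tree reconstruction under such heterogeneity have been proved one family of models at a time.

We show that on a typical large tree the model can be left unspecified. For any topology with bounded, independently perturbed branch lengths, pairwise sequence comparisons identify the topology under all stationary reversible processes at once, including arbitrary mixtures and arbitrary hidden states. A polynomial-time algorithm recovers it from polynomially many sites. We also show that the restriction to typical trees is necessary.

## 1. Introduction

Molecular phylogenetics infers the tree of a group of species from aligned sequences [20]. Its probabilistic models have two ingredients (formal definitions are in Section 2):

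- *Tree.* A binary tree $T$ with $n$ labelled leaves and a length on each edge.
- *Substitution process.* A Markov process that runs along $T$ and produces, at each site, one letter per leaf.

The tree is the object of interest. The process is a nuisance parameter, and a poorly known one. Sites differ in their rates and in the letters they tolerate [14], they switch between fast and slow regimes [24], and they interact. Each of these features has its own model, and each model has its own identifiability problem.

Mossel and Roch showed that some of these problems become tractable when $n$ is large. They treated mixtures of unrelated trees with one known rate matrix [16], and mixtures of rescaled copies of one tree [17]. We ask whether a large tree removes the need for a model altogether.

- *Phylogenetic tree reconstruction: Unknown process.* Given $k$ independent sites, generated on $T$ by a stationary reversible process about which nothing else is known, reconstruct the topology of $T$.

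Here we solve this problem for typical large trees with bounded branch lengths. The hidden state space may be infinite, and every site may have its own process. Our only quantitative assumption on the process is that similarity between leaves decays by a fixed amount over a fixed distance.

Under any such process, the probability that two leaves agree is an unknown Laplace transform evaluated at their distance. We show that a large tree contains enough additive relations among its distances to determine this transform, and we compute it by linear programming. The algorithm checks the relations it uses. On an atypical tree it may report failure, but it does not return a wrong topology.

As an application, we reconstruct mixtures of several sufficiently different trees in which each site has its own unknown process.

### 1.1. Related work

*Negative results.* Steel, Székely and Hendy [23] showed that unknown rate distributions can make different topologies produce the same data. Steel [22] showed that pairwise comparisons can fail on four leaves even for gamma-distributed rates. Our Theorem 4 builds on this kind of example.

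*Parametric models.* Identifiability is known for GTR+Γ [1, 25], GTR+Γ+I [4], covarion models with few classes [3], finite profile mixtures [26], and finite mixtures on trees with a common substructure [9, 19]. These results concern finite-dimensional families, usually at generic parameters, and they do not provide sequence-length bounds. Under the multispecies coalescent, mixtures of GTR processes have been handled for clock-like species trees [2].

*Nonparametric models.* The closest result is [17]. It allows a nonparametric distribution of scalar rates on a Poisson substitution model, and it holds for every large tree with bounded branch lengths. Like [16], it sorts the sites by a statistic that concentrates on large trees, and then applies a known distance formula. For a general reversible process no such formula is known, and site statistics need not concentrate. Our main algorithm therefore does not sort sites.

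*Borrowed ideas.* Guindon and Gascuel [8] tune a one-parameter distance correction so that distances look tree-like. Certifying a quartet by comparing distances comes from ordinal methods [10, 11]. The principle that many monotone constraints force a metric goes back to Shepard [21]; see [12] for Euclidean theorems. We also use the two-constants argument of complex analysis, a standard estimate for functions with scattered zeros [18], and the distorted-metric algorithm of [5]. Theorem 3 follows the site-clustering strategy of [16].

## 2. Definitions and results

### 2.1. Basic definitions

**Definition 2.1 (Phylogeny).** A *phylogeny* is an unrooted tree with leaf set $X=[n]$, internal degrees 3, and edge lengths $w_e>0$. Its path metric is $d=d_T$. Its *topology* is the leaf-labelled tree without the lengths. For $0<f<g$, let $\mathbb Y^{(n)}_{f,g}$ be the set of *regular* phylogenies, those with all $w_e\in[f,g]$.

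We use the four-point condition [20]: among the three sums obtained by splitting four leaves into two pairs, the two largest are equal.

**Definition 2.2 (Reversible model).** Fix a finite alphabet $\mathcal R$. A *reversible model* consists of:

1. a standard Borel probability space $(\Omega,\pi)$ of hidden states;
2. a Markov semigroup $(P_t)$ that is self-adjoint and strongly continuous on $L^2(\pi)$;
3. probabilities $K_x(\omega)$ that the state $\omega$ is read as the letter $x\in\mathcal R$.

To generate a site, draw a state from $\pi$ at any vertex and propagate it outward, using $P_{w_e}$ on edge $e$. Then read a letter $s_a$ independently at each leaf $a$.

**Definition 2.3 (Link).** Let $\mathcal L$ be the set of functions
$$\varphi(t)=\int_{[0,\infty)}e^{-\lambda t}\,\mu(d\lambda),$$
where $\mu$ is a positive measure of mass at most 1. For $0<\kappa<1$, let $\mathcal L_\kappa=\{\varphi\in\mathcal L:\varphi(1)-\varphi(2)\ge\kappa\}$. A distribution on $\mathcal R^X$ has *link* $\varphi$ on $T$ if
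$$q(a,b):=\mathbb P[s_a=s_b]=\varphi(d(a,b))\qquad\text{for all }a\ne b.$$

**Lemma 2.1 (Reversible models have links).** *Every reversible model has a link in $\mathcal L$.*

*Proof.* By reversibility, $q(a,b)=\sum_x\langle K_x,P_{d(a,b)}K_x\rangle_\pi$. The spectral theorem writes this as a Laplace transform of a measure of mass $\sum_x\|K_x\|_\pi^2\le1$. ∎

Site distributions with a link in $\mathcal L$ include the following.

- *Arbitrary mixtures of GTR processes.* Take the hidden state to be a rate matrix, which never changes, together with a letter. This covers all rate distributions, invariable sites, and the nonparametric CAT-GTR model.
- *Reversible covarion and Markov-modulated models*, with finitely or infinitely many classes, and *threshold models* [7] with a reversible latent trait.
- *Reversible dynamics with interacting positions.* Take the hidden state to be a whole locus, and read one position from each of $k$ independent loci.
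- *Any of these under the multispecies coalescent*, provided the coalescence rate per unit of branch length is the same in all populations. No clock is needed. The gene-tree distance between $a$ and $b$ is $d(a,b)+2\xi$, where $\xi$ is exponential with a fixed mean. The link on the species tree is therefore $t\mapsto\mathbb E\,\varphi(t+2\xi)$, which lies in $\mathcal L$.

**Definition 2.4 (Spread lengths).** Let $0<\sigma\le\min\{1,g-f\}$. Random edge lengths are *$\sigma$-spread* if they are independent and lie in $[f,g]$, and the law of each $w_e$ dominates $\sigma$ times Lebesgue measure on some interval $I_e\subseteq[f,g]$ of length $\sigma$.

For example, an adversary may choose the topology and base lengths in $[f,g-\sigma]$, after which each length receives an independent uniform perturbation in $[0,\sigma]$. The uniform measure on all regular lengths is another example.

*Some notation.* We write $L=\log n$. The letters $c,C$ denote positive constants depending only on the fixed parameters, and $C_j$ may also depend on $j$. All statements are for $n$ large in terms of those parameters.

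### 2.2. Main results

Fix $f,g,\sigma,\kappa$. In Section 3.4 we define explicit sets $A_n\subseteq\mathbb Y^{(n)}_{f,g}$ of *rich* phylogenies. They depend only on $f,g,\sigma$, so the same sets serve for all models.

**Theorem 1 (Tree identifiability).** *The following hold for $n$ large.*

1. *For every topology with $\sigma$-spread lengths, $T\in A_n$ with probability at least $1-e^{-\sqrt n}$.*
2. *Let $T_1\in A_n$ and $\varphi_1\in\mathcal L_\kappa$. Let $T_2\in\mathbb Y^{(n)}_{f,g}$ and $\varphi_2\in\mathcal L$ be arbitrary. If $\varphi_1(d_{T_1}(a,b))=\varphi_2(d_{T_2}(a,b))$ for all $a\neq b$, then $T_1$ and $T_2$ have the same topology.*

In part (2) the competing tree need not be typical, and the competing model is unrestricted.

**Theorem 2 (Tree reconstruction).** *There are a constant $C_q$ and a deterministic polynomial-time algorithm, depending only on $f,g,\sigma,\kappa$, with the following properties for $n$ large. Suppose its input $\hat q$ satisfies*
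$$|\hat q(a,b)-\varphi(d_T(a,b))|\le n^{-C_q}\qquad\text{for all }a\ne b,$$
*for some $T\in\mathbb Y^{(n)}_{f,g}$ and some $\varphi\in\mathcal L_\kappa$.*

1. *The algorithm either returns the topology of $T$ or reports failure.*
2. *If $T\in A_n$, it does not report failure.*

*The agreement frequencies of $k=n^{2C_q+2}$ independent sites with link $\varphi$ on $T$ form such an input, except with probability $e^{-n}$.*

In general, polynomial sequence length is needed even when the model is known [15].

We next consider several topologies. Call a reversible model *$\rho$-mixing* if
$$\|P_t(\omega,\cdot)-P_t(\omega',\cdot)\|_{\rm TV}\le e^{-\rho t}\qquad\text{for all }\omega,\omega'\text{ and all }t\ge f.$$
This holds for every GTR matrix whose off-diagonal entries are at least $\rho$. Call two phylogenies *$D$-separated* if at most $n/D$ pairs of leaves are within distance $D$ in both.

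**Theorem 3 (Mixtures of topologies).** *Fix also $\rho,\underline\nu>0$ and the alphabet. There is a constant $D$ such that the following holds. Let $T_1,\dots,T_\Theta\in A_n$ be pairwise $D$-separated. Each site independently does three things:*

- *it picks a component $\theta$ with probability $\nu_\theta\ge\underline\nu$;*
- *it picks a $\rho$-mixing reversible model with link in $\mathcal L_\kappa$, from an arbitrary distribution that may depend on $\theta$;*
- *it evolves on $T_\theta$ under that model.*

*Then $\Theta$ and all the topologies can be reconstructed in polynomial time from polynomially many sites, with probability $1-o(1)$.*

**Remark 2.1.** Suppose the leaves of the trees are labelled independently and uniformly, as in [16]. By Lemma 3.5, the expected number of pairs that are within distance $D$ in two given trees is $O(1)$. Separation then holds with probability $1-O(1/n)$. Thus, for spread lengths, Theorem 3 replaces the single known rate matrix of [16] by unknown processes that vary from site to site.

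Finally, Theorem 1 fails for some regular trees, even if the full site distribution is used.

**Theorem 4 (Exceptional trees).** *There are $f,g,\kappa$ and two reversible models with links in $\mathcal L_\kappa$ with the following property. For infinitely many $n$, there are $T_1,T_2\in\mathbb Y^{(n)}_{f,g}$ with different topologies such that the first model on $T_1$ and the second model on $T_2$ give the same distribution on $\mathcal R^X$.*

### 2.3. Proof overview

The main task is Theorem 2. We need the distance correction $\Psi=\varphi^{-1}$, up to an affine map.

> (*Step 1*) Since $\varphi$ is decreasing, comparing similarities certifies the shape of some quartets. Each certified quartet gives a linear equation for $\Psi$. See Lemma 4.1.

A quartet made of two distant pairs of close leaves has cross distances $t$, $t+x$, $t+x'$ and $t+x+x'$. If a candidate correction $P$ satisfies its equation, then $\psi=P\circ\varphi$ satisfies
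$$\psi(t+x+x')-\psi(t+x)-\psi(t+x')+\psi(t)=0.$$
In a typical tree the triples $(t,x,x')$ densely fill a box whose $t$-side has length of order $\log n$ (Lemma 3.7). Differentiating in $x$ and $x'$ then forces $\psi''\approx0$.

> (*Step 2*) Solve these equations by linear programming over polynomials, and find a window of similarities on which all solutions agree. Check that the window is not too long in true units. See Lemmas 4.2 and 4.3.

The window misses both the shortest distances and the long ones needed for deep edges. However, it has logarithmic length, and the error on it is $n^{-A}$ for a constant $A$ of our choice. Analytic continuation turns this into an error $e^{-cAt}$ at distance $t$. For large $A$, this is much smaller than the slope of $\varphi$ at $t$.

> (*Step 3*) Fit a Laplace transform on the window by a second linear program, invert it, and apply a distance method. See Lemmas 5.1–5.3.

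## 3. Main lemmas

### 3.1. Useful lemmas

We use two classical facts; see, for example, [6].

**Lemma 3.1 (Markov and Jackson inequalities).** *Let $I$ be a compact interval, and take suprema over $I$.*

1. *A polynomial $P$ of degree at most $m$ satisfies $\sup|P'|\le2m^2|I|^{-1}\sup|P|$.*
2. *If $F$ has $j<m$ continuous derivatives, then some polynomial of degree at most $m$ is uniformly within $C_j(|I|/m)^j\sup|F^{(j)}|$ of $F$.*

A symmetric array $\hat d$ is a *$(\zeta,M)$-distortion* of $d$ if $|\hat d-d|<\zeta$ for every pair with $\min\{d,\hat d\}<M+\zeta$.

**Lemma 3.2 (Distorted metrics [5, Theorem 1 and Corollary 1]).** *The topology of $T\in\mathbb Y^{(n)}_{f,g}$ can be computed in polynomial time from an $(f/5,\,5g\log_2n)$-distortion of $d_T$.*

The cited result requires edges longer than $4\zeta$, and $M>2\Delta+5\zeta$, where every edge lies on a leaf-to-leaf path of length at most $\Delta$. Here one can take $\Delta=g(2\log_2n+1)$.

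### 3.2. Analytic properties of links

Write $h=-\varphi'$ and $\Lambda=\log(2/\kappa)$.

**Lemma 3.3 (Slopes).** *Every $\varphi\in\mathcal L$ is convex and nonincreasing, and extends to a holomorphic function bounded by 1 on $\operatorname{Re}z>0$. Moreover $|\varphi^{(j)}(t)|\le j!\,t^{-j}$. If $\varphi\in\mathcal L_\kappa$, then*
$$h(t)\ge\tfrac14\kappa^2e^{-\Lambda t}\qquad(t>0).$$

*Proof.* The first claims follow from the integral formula and $\lambda^je^{-\lambda t}\le j!\,t^{-j}$. For the last, note that $e^{-\lambda}-e^{-2\lambda}\le\min\{\lambda,e^{-\lambda}\}$, which is at most $\kappa/2$ outside $[\kappa/2,\Lambda]$. So $\mu$ gives this interval mass at least $\kappa/2$. Now use $h(t)=\int\lambda e^{-\lambda t}\mu(d\lambda)$. ∎

**Lemma 3.4 (Extrapolation).** *For $0<a\le R$ there is $c=c(a,R)>0$ with the following property. Let $G$ be holomorphic on $\operatorname{Re}z>0$ with $|G|\le2$. Suppose $|G|\le2e^{-AL}$ on a closed interval $I\subset(0,RL]$ of length at least $aL$. Then*
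$$|G(s)|\le2e^{-cAs}\qquad(0<s\le RL).$$

*Proof.* Rescale the variable by $L$, so that $I\subset(0,R]$ and $|I|\ge a$. Put
$$U(z)=\int_I\log\left|\frac{z+\xi}{z-\xi}\right|d\xi.$$
On the closed right half-plane, $U$ is continuous and lies between $0$ and a constant $M=M(R)$. It is harmonic off $I$, and it vanishes on the imaginary axis and at infinity.

The function $\log|G/2|+AL\,U/M$ is therefore subharmonic off $I$, with boundary values at most $0$. By the maximum principle it is at most $0$ throughout.

For $0<s\le R$ and $a/2\le\xi\le R$, the integrand at $z=s$ is at least $2\min\{s/\xi,\xi/s\}\ge as/R^2$. Hence $U(s)\ge a^2s/(2R^2)$. Undoing the rescaling gives the claim. ∎

### 3.3. Combinatorial properties

Let $T\in\mathbb Y^{(n)}_{f,g}$. Let $t^{(j)}$ be the $\lceil jn\rceil$-th smallest distance between two leaves, and let $t_{\min}$ be the smallest. Since $T$ has a cherry, $2f\le t_{\min}\le2g$.

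**Lemma 3.5 (Close pairs).** *Each leaf has at most $2^{t/f}$ other leaves within distance $t$. For each integer $1\le s<n/2$, at least $ns/2$ pairs are within distance $8gs$. Consequently,*
$$f\log_2j\le t^{(j)}\le32gj\qquad(1\le j<n/8).$$

*Proof.* The first claim holds because $T$ is binary. For the second, draw $T$ in the plane and list its leaves cyclically as $a_1,\dots,a_n$. The paths between consecutive leaves cover each edge twice, so they use fewer than $4n$ edges in total. Hence, for each $l\le s$, the path from $a_i$ to $a_{i+l}$ has at most $4l$ edges on average over $i$. It has at most $8l$ edges for at least half of the indices $i$. These pairs are all distinct.

The lower bound on $t^{(j)}$ follows from the first claim. The upper bound follows from the second, with $s=\lceil2j\rceil+1$. ∎

An *$r$-dumbbell* is a subtree with four leaves $a,b,a',b'$ of $T$ and two branch vertices $o,o'$. Arms of one to three edges join $a,b$ to $o$, and $a',b'$ to $o'$. A central path of between $r-5$ and $2r$ edges joins $o$ to $o'$.

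**Lemma 3.6 (Disjoint dumbbells).** *If $r\ge10$ and $2^{r+3}\le n$, then $T$ contains at least $n/2^{r+2}$ edge-disjoint $r$-dumbbells.*

*Proof.* Root $T$ at a leaf. The height of a vertex is the largest number of edges from it to a descendant in the current tree. While some nonroot vertex has height $r$, record the subtree below it as a *piece* and delete its descendants. Each piece, and the final remainder, has at most $2^{r+1}$ edges. So there are at least $n/2^{r+1}$ pieces, and they are edge-disjoint.

Call a leaf of a piece *false* if it is not a leaf of $T$. A false leaf is the root of an earlier piece, and each root occurs as a false leaf at most once. Thus at least half of the pieces have at most one false leaf.

In such a piece take a longest path $z_0,\dots,z_\ell$, so that $r<\ell\le2r$. Only the root of the piece has degree 2. Hence at least two of $z_1,z_2,z_3$ carry a side branch. By maximality, a side branch at $z_i$ ends within $i$ edges of $z_i$.

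Take $z_0$ and one leaf from each of two such branches. At least two of these three leaves are not false; call them $a,b$. Their paths toward $z_\ell$ merge at some $z_j$ with $j\le3$, after at most $j$ edges each. The same construction at the other end gives $a',b'$. ∎

### 3.4. Rich phylogenies

The *signature* of four distinct leaves $(a,b,a',b')$ is
$$(t,x,x')=\big(d(a,a'),\ d(b,a')-d(a,a'),\ d(a,b')-d(a,a')\big).$$
Put $\eta=n^{-1/10}$, and define $\varepsilon_0>0$ by $(32/\sigma^4)^{\varepsilon_0L}=n^{1/10}$.

**Definition 3.1 (Rich).** An *$r$-window* of $T$ is a box
$$\mathcal B=[t_0\pm\sigma r/20]\times[x_0\pm\sigma/8]\times[x_0'\pm\sigma/8]\ \subseteq\ [fr,2gr]\times[-4g,4g]^2$$
with the following property. Each point of $\mathcal B$ is within $\eta$, in sup norm, of the signature of four leaves with $d(a,b),d(a',b')\le6g$.

The set $A_n$ consists of those $T\in\mathbb Y^{(n)}_{f,g}$ that have an $r$-window for every integer $r\in[\sqrt L,\varepsilon_0L]$.

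**Lemma 3.7 (Typical trees are rich).** *For any topology with $\sigma$-spread lengths, $\mathbb P[T\in A_n]\ge1-e^{-\sqrt n}$.*

*Proof.* We first prove a steering estimate. Let $\xi_1,\dots,\xi_\ell$ be independent, with laws dominating $\sigma$ times Lebesgue measure on $[-\sigma/2,\sigma/2]$. If $|\Delta|\le\ell\sigma/8$, then
$$\mathbb P\Big[\text{all }|\xi_i|\le\sigma/2\ \text{ and }\ \Big|\sum_i\xi_i-\Delta\Big|\le\eta/2\Big]\ge(\sigma^2/4)^\ell\,\eta/2.\tag{1}$$
To see this, require the $i$th partial sum to be within $\sigma/8$ of $i\Delta/\ell$ for $i<\ell$, and within $\eta/2$ of $\Delta$ for $i=\ell$. Given the earlier requirements, each one confines $\xi_i$ to a subinterval of $[-\sigma/2,\sigma/2]$. This subinterval has length $\sigma/4$ for $i<\ell$, and length $\eta$ for $i=\ell$. This gives (1).

Fix $r$ and take the dumbbells of Lemma 3.6. Give each a *nominal* signature, computed with each $w_e$ replaced by the midpoint of $I_e$. The nominal signatures lie in a union of $O(r)$ cubes of side $\sigma/8$. So one cube contains those of at least $cn2^{-r}/L$ dumbbells.

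Let $\mathcal B$ be the box of Definition 3.1 with the same center as this cube. The midpoints lie in $[f+\sigma/2,g-\sigma/2]$, so $\mathcal B$ satisfies the required inclusion when $r$ is large.

Fix a point of $\mathcal B$ and one of these dumbbells. Apply (1) to the signed deviations of the edge lengths from their midpoints on the arms of $a$ and $b$. This sets $x$, and is allowed because there are at least two edges and the required shift is at most $\sigma/4$. Set $x'$ in the same way.

Then, conditionally on the arms, apply (1) to the central path to set $t$. The required shift is at most $\sigma r/20+4\sigma\le(r-5)\sigma/8$. Altogether, the signature is within $\eta/2$ of the chosen point with probability at least $(\sigma^2/4)^{2r+12}(\eta/2)^3$.

Different dumbbells are independent. So the probability that all of them miss the point is at most
$$\exp\big(-c\,n\,(\sigma^4/32)^r\eta^3/L\big)\le\exp(-cn^{3/5}/L).$$
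A union bound over $r$ and over an $\eta/2$-net of $\mathcal B$ completes the proof. ∎

### 3.5. Large-tree concentration

The next lemma is needed only for Theorem 3. Its proof is the usual Markov contraction argument; see [13].

**Lemma 3.8 (Concentration).** *Consider two independent sites, each generated by a $\rho$-mixing model on a tree in $\mathbb Y^{(n)}_{f,g}$. Let $H$ be a function of their letters that changes by at most $B$ when one letter changes. For fixed $B,\epsilon>0$ there is $c>0$ such that*
$$\mathbb P[|H-\mathbb EH|>\epsilon n]\le e^{-n^c}.$$

*Proof.* Root the trees at internal vertices. Expose the hidden states, parents before children, and then the letters.

Consider averaging out the variables in the reverse order. Averaging out the state at $v$ increases the oscillation in the state of its parent by at most $e^{-\rho w_e}$ times the oscillation in $v$, where $e$ is the edge between them. It increases no other oscillation. Hence the martingale difference of a letter is at most $B$, and that of the state at $v$ is at most
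$$b_v=B\sum_{a\text{ below }v}e^{-\rho d(v,a)}.$$
Each leaf has at most one ancestor at each level, so $\sum_vb_v\le Cn$. At most $3\sqrt n$ leaves are within $\frac12\log_2n$ edges of $v$, so $b_v\le Cn^{1-c}$. Thus $\sum_vb_v^2\le Cn^{2-c}$, and Azuma's inequality applies. ∎

## 4. Constructing the distance correction from data

Throughout Sections 4 and 5, $T\in\mathbb Y^{(n)}_{f,g}$ and $\varphi\in\mathcal L_\kappa$ are unknown, and $\Psi=\varphi^{-1}$. We assume that $T$ is rich only where we say so.

### 4.1. Calibration algorithm

Set
$$\gamma=10^{-3},\quad m=\lceil n^{10\gamma}\rceil,\quad K_0=2^{(6g+1)/f},\quad r=\lfloor\varepsilon L\rfloor,\quad\delta=n^{-A}.$$
Here $0<\varepsilon\le\varepsilon_0$ is fixed with $3g\varepsilon<\min\{1,\gamma f,\gamma/\Lambda\}$. The integer $A\ge10$ is chosen in Section 5.2, and $C_q=4A+1$.

Round the input to the *grid* $\delta^4\mathbb Z$, so that $|\hat q-q|\le\delta^4$ for every pair. Let $y_{\max}$ be the largest value of $\hat q$ over the pairs, and let $y^{(j)}$ be the $\lceil jn\rceil$-th largest. These are within $\delta^4$ of $\varphi(t_{\min})$ and $\varphi(t^{(j)})$, respectively. Define
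$$Y=[\,y^{(n^\gamma)}+n^{-\gamma},\ y_{\max}\,].$$

A *trial* consists of:

- integers $1\le u<v\le L$ with $v-u\ge\sigma r/20$;
- grid points $y_u,y_v\in Y$ with $y_u-y_v\ge n^{-\gamma}$.

It represents the guess that the distances $u$ and $v$ produce the similarities $y_u$ and $y_v$. For each trial the algorithm does the following.

**(1) (*Certifying quartets*)** Call four distinct leaves $(a,b,a',b')$ *certified* if
$$\hat q(a,b)>\hat q(b,a')+2\delta^4\quad\text{and}\quad\hat q(a',b')>\hat q(a,b')+2\delta^4.$$

**(2) (*Calibrating*)** Let $\mathcal P$ be the set of polynomials $P$ of degree at most $m$ that satisfy:

- $|P|\le n$ at all grid points of $Y$;
- $|P(y_u)-u|\le\delta^3$ and $|P(y_v)-v|\le\delta^3$;
- for every certified quartet for which the four arguments below lie in $Y$,
$$|P(\hat q(a,a'))+P(\hat q(b,b'))-P(\hat q(b,a'))-P(\hat q(a,b'))|\le\delta^3.\tag{2}$$

Discard the trial unless $\mathcal P$ is nonempty and
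$$\max_{P\in\mathcal P}P(y)-\min_{P\in\mathcal P}P(y)\le\delta^2$$
at every grid point $y\in[y_v,y_u]$. Otherwise pick any $\Gamma\in\mathcal P$.

**(3) (*Testing the scale*)** Discard the trial unless there are distinct leaves $a,b,a'$ with
$$\hat q(a,b)\ge y^{(K_0)},\qquad\hat q(a,a'),\hat q(b,a')\in[y_v,y_u],\qquad|\Gamma(\hat q(a,a'))-\Gamma(\hat q(b,a'))|\ge\sigma/10.$$

There are polynomially many trials. Step (2) consists of polynomially many linear programs of polynomial size.

### 4.2. Analysis of the calibration algorithm

**Lemma 4.1 (Certified quartets).** *A certified quartet satisfies $d(a,a')+d(b,b')=d(b,a')+d(a,b')$.*

*Proof.* Since $\varphi$ is decreasing, $d(a,b)+d(a',b')<d(b,a')+d(a,b')$. The four-point condition forces the third sum to equal the larger of these two. ∎

The guess made by a trial may be wrong. We show that a wrong guess changes only the unit and the origin of distance. For a given trial, define $\alpha>0$ and $\beta$ by requiring
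$$\tau(y):=\alpha\Psi(y)+\beta$$
to satisfy $\tau(y_u)=u$ and $\tau(y_v)=v$. Put $\alpha_0=\sigma/(400gK_0)$, and note that $\alpha_0<1$.

**Lemma 4.2 (Calibration is sound).** *For every trial, $\tau$ is defined on $Y$, $\alpha\le n$, and $\mathcal P$ is nonempty. If the trial survives steps (2) and (3), then $\alpha\ge\alpha_0$, and $|\Gamma-\tau|\le2\delta^2$ at the grid points of $[y_v,y_u]$.*

*Proof.* Let $t_*=t^{(n^\gamma)}$. By Lemma 3.5, $t_*\le32gn^\gamma$. Every $y$ within $\delta^4$ of $Y$ satisfies $\varphi(t_*)+n^{-\gamma}/2\le y\le\varphi(f)$. So $\Psi(y)\in[f,t_*]$, and by convexity
$$h(\Psi(y))\ge\frac{y-\varphi(t_*)}{t_*}\ge cn^{-2\gamma}.\tag{3}$$
The derivative $\Psi^{(j)}$ is a polynomial in derivatives of $\varphi$, divided by $(\varphi')^{2j-1}$. Hence $|\Psi^{(j)}|\le C_jn^{4\gamma j}$ on $Y$. Jackson's inequality gives a polynomial $P_0$ of degree at most $m$ with
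$$|P_0-\Psi|\le C_jn^{-6\gamma j}\le\delta^4\quad\text{on }Y,$$
where $j$ is a sufficiently large constant.

Since $h\le1/f$ on $[f,\infty)$, we have $\Psi(y_v)-\Psi(y_u)\ge fn^{-\gamma}$. Thus $\alpha\le CLn^\gamma$, and $|\tau|\le CLn^{2\gamma}$ on $Y$. The polynomial $P=\alpha P_0+\beta$ is within $\alpha\delta^4$ of $\tau$, so it meets the first two constraints.

By (3), any pair with $\hat q\in Y$ satisfies
$$|P(\hat q)-(\alpha d+\beta)|\le C\alpha n^{2\gamma}\delta^4\le\delta^3/4.\tag{4}$$
Together with Lemma 4.1, this gives (2). So $P\in\mathcal P$. If the trial survives step (2), then $\Gamma$ is within $\delta^2$ of $P$ at the grid points of $[y_v,y_u]$. This proves the bound on $|\Gamma-\tau|$.

For the leaves in step (3), we have $\varphi(d(a,b))\ge\varphi(32gK_0)-2\delta^4$ by Lemma 3.5. Hence $d(a,b)\le33gK_0$. By (4) and the triangle inequality,
$$\sigma/10-4\delta^2\le\alpha\,|d(a,a')-d(b,a')|\le33gK_0\,\alpha.$$
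Therefore $\alpha\ge\alpha_0$. ∎

**Lemma 4.3 (Calibration succeeds).** *If $T\in A_n$, then some trial survives steps (2) and (3) and satisfies $|\varphi(\Gamma(y))-y|\le2\delta^2$ for all $y\in[y_v,y_u]$.*

*Proof.* *Choice of trial.* Take an $r$-window $\mathcal B$, and put $t_1=t_0+x_0+x_0'$. Let
$$u=\lfloor t_1-\sigma r/30\rfloor,\qquad v=\lceil t_1+\sigma r/30\rceil,$$
and let $y_u,y_v$ be the grid points nearest to $\varphi(u),\varphi(v)$. Set $J=[2g+1,3gr]$, which contains $[u,v]$.

By Lemmas 3.3 and 3.5 and the choice of $\varepsilon$,
$$t^{(n^\gamma)}\ge3gr+1\quad\text{and}\quad h(3gr+1)\ge2n^{-\gamma}.$$
Also $\varphi(2g+1)+\delta^4\le y_{\max}$. It follows that every point within $\delta^4$ of $\varphi(J)$ lies in $Y$, and that we have defined a trial.

*Smoothness.* Let $P\in\mathcal P$ and $B=8n^{21\gamma}$. Since $|Y|\ge n^{-\gamma}$, Markov's inequality gives $\sup_Y|P'|\le B\sup_Y|P|$. The grid has spacing $\delta^4$, so $\sup_Y|P|\le2n$. Repeating Markov's inequality gives $\sup_Y|P^{(j)}|\le2nB^j$. Therefore $\psi=P\circ\varphi$ satisfies $|\psi^{(j)}|\le C_jnB^j$ on $J$. Define, near $\mathcal B$,
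$$F(t,x,x')=\psi(t+x+x')-\psi(t+x)-\psi(t+x')+\psi(t).$$

Consider any quartet supplied by Definition 3.1. Its two inner distances are at most $6g$, while $d(b,a')$ and $d(a,b')$ are at least $fr-4g-1$. So it is certified. By Lemma 4.1, its cross distances are $t$, $t+x$, $t+x'$ and $t+x+x'$, all of which lie in $J$. By (2), at its signature,
$$|F|\le\delta^3+8nB\delta^4\le2\delta^3.\tag{5}$$

*From scattered points to a derivative.* Fix a constant $j\ge3$ with $0.079j>3A+2$, and put $K=12j^2$. For $|t-t_0|\le\sigma r/20-1$, let $Q\subseteq\mathcal B$ be the cube of half-side $K\eta$ centered at $(t,x_0,x_0')$. Let $S$ be the Taylor polynomial of $F$ of degree $j-1$ at the center. Since $\eta B=8n^{-0.079}$,
$$\sup_Q|F-S|\le C_j\,n\,(K\eta B)^j\le\delta^3.$$
Every point of $Q$ is within $2\eta$ of a signature that lies in $Q$ and satisfies (5). Markov's inequality in each of the three coordinates gives
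$$\sup_Q|S|\le3\delta^3+3\cdot2\eta\cdot\frac{j^2}{K\eta}\sup_Q|S|.$$
Hence $\sup_Q|S|\le6\delta^3$. Two more applications of Markov's inequality give
$$|\psi''(t+x_0+x_0')|=|\partial_x\partial_{x'}S(t,x_0,x_0')|\le\delta^3/\eta^2.$$

*Conclusion.* We have shown that $|\psi''|\le n^{1/5}\delta^3$ on $[u,v]$. The normalization of $P$ gives $|\psi(u)-u|\le2\delta^3$ and $|\psi(v)-v|\le2\delta^3$. Hence $|\psi(t)-t|\le n\delta^3$ on $[u,v]$. Using the bound on $P'$ once more, we obtain
$$|P(y)-t|\le\delta^2/2\quad\text{whenever }t\in[u,v]\text{ and }|y-\varphi(t)|\le\delta^4.\tag{6}$$
This holds for every $P\in\mathcal P$, so the trial survives step (2). It also gives the stated bound on $\varphi(\Gamma(y))-y$, since $h\le2$ on $[1/2,\infty)$.

For step (3), choose an endpoint $x$ of $[x_0\pm\sigma/8]$ with $|x|\ge\sigma/8$. Take a quartet from Definition 3.1 whose signature is within $\eta$ of $(t_0,x,x_0')$. The distances $d(a,a')$ and $d(b,a')$ lie in $[u+1,v-1]$. By (6), their calibrated values differ by at least $\sigma/10$. Finally, $d(a,b)\le6g$ and $t^{(K_0)}\ge6g+1$, so $\hat q(a,b)\ge y^{(K_0)}$. ∎

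## 5. Tree reconstruction

### 5.1. Fitting a link

Set $c_1=\kappa^2e^{-\Lambda(2g+1)}/8$. By Lemma 3.3, $h\ge2c_1$ on $(0,2g+1]$. Each surviving trial continues as follows.

**(4) (*Fitting*)** Look for $\hat\varphi\in\mathcal L$, with its measure supported on $\{0,\delta^2,2\delta^2,\dots,1/\delta\}$, such that
$$|\hat\varphi(\Gamma(y))-y|\le\delta\quad\text{at all grid points }y\in[y_v,y_u],\tag{7}$$
$$\hat\varphi(2f)\ge y_{\max}-\delta,\qquad\hat\varphi(2g+1)\le y_{\max}-c_1.\tag{8}$$
Discard the trial if there is no such function.

This is a linear program in the masses of the measure. Exponentials are evaluated to precision $\delta^5$, which the slack in the estimates below absorbs. If no trial survives, the algorithm reports failure.

**Lemma 5.1 (A fit exists).** *The trial of Lemma 4.3 survives step (4).*

*Proof.* Start from the measure of $\varphi$. Delete the mass above $1/\delta$, and round the remaining rates down to multiples of $\delta^2$. This changes $\varphi(t)$ by at most $\delta^2t+e^{-t/\delta}$. Now (7) follows from Lemma 4.3. For (8), use $\varphi(2f)\ge\varphi(t_{\min})$ and $\varphi(2g+1)\le\varphi(t_{\min})-2c_1$. ∎

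### 5.2. Estimating a distorted metric

Define the constants
$$s_0=\alpha_0f,\quad\alpha_1=\frac{2(2g+1)}{c_1f},\quad\beta_1=2g\alpha_1+2g+1,\quad\tilde g=\alpha_1g+\beta_1,\quad R=8\tilde g.$$
None of them depends on $A$. The algorithm finishes with any one surviving trial.

**(5) (*Estimating distances*)** Let $\hat d(a,b)$ be the smallest $s\in[0,(R+1)L]$ with $\hat\varphi(s)\le\hat q(a,b)$, or $(R+1)L$ if there is none. Compute it by bisection, to within $s_0/20$. Apply Lemma 3.2 to $\hat d+\beta_1$, with edge-length bounds $s_0$ and $\tilde g$.

We analyze an arbitrary surviving trial, without assuming that $T$ is rich. In the coordinates of the trial, the true link is
$$\tilde\varphi(s)=\varphi((s-\beta)/\alpha).$$

By Lemma 4.2 and (7), $|\hat\varphi(\tau(y))-y|\le\delta+4\delta^2$ at the grid points of $[y_v,y_u]$. Both $y$ and $\hat\varphi(\tau(y))$ are nondecreasing in $y$, so the bound $2\delta$ holds between the grid points too. That is, $|\hat\varphi-\tilde\varphi|\le2\delta$ on $[u,v]$.

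Let $\beta_+=\max\{\beta,0\}$. Both functions are holomorphic and bounded by 1 on $\operatorname{Re}z>\beta_+$. Moreover $u>\beta_+$ and $v-u\ge\sigma\varepsilon L/40$. Lemma 3.4, applied after a shift by $\beta_+$, gives
$$|\hat\varphi(s)-\tilde\varphi(s)|\le2e^{-c_2A(s-\beta_+)}\qquad(\beta_+<s\le(R+1)L).\tag{9}$$
Here $c_2>0$ does not depend on $A$, and we may assume $c_2\le1/(R+1)$.

It remains to show that the observed distances lie in the range where (9) is useful. Let $\tau_{\min}=\alpha t_{\min}+\beta$.

**Lemma 5.2 (Location and scale).** *If $A$ is large enough, then $\alpha\le\alpha_1$, $|\beta|\le\beta_1$ and $\tau_{\min}\ge\beta_++3s_0/2$.*

*Proof.* On $[\beta_++s_0,(R+1)L]$, the error in (9) is at most $e_0=2e^{-c_2As_0}$. Choose $A$ so that
$$e_0\le\min\{c_1/4,\ c_1^2f/2,\ c_1f/(2\alpha_1)\}.$$

Suppose first that $\beta>0$. Then $\tau_{\min}\ge\beta+2s_0$. Also $\tau_{\min}\le u+1$, because $y_u\le\varphi(t_{\min})+\delta^4$ and $\alpha\le n$. So (9) applies at $\tau_{\min}$, and with (8) it gives
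$$\hat\varphi(\tau_{\min})\ge\varphi(t_{\min})-e_0>\hat\varphi(2g+1).$$
Hence $\tau_{\min}<2g+1$.

Thus $2g+1\ge\beta_++s_0$, whatever the sign of $\beta$. By (8) and (9), $\tilde\varphi(2g+1)\le\varphi(t_{\min})-c_1/2$. Since $h\le1/(2f)$ on $[t_{\min},\infty)$, this implies
$$2g+1-\tau_{\min}\ge\alpha c_1f.\tag{10}$$

If $\beta\le0$, then (8) and (9) also give $\tilde\varphi(2f)\ge\varphi(t_{\min})-2e_0$. Since $h\ge2c_1$ on $[t_{\min},t_{\min}+1]$, this implies
$$\tau_{\min}\ge2f-\alpha e_0/c_1.\tag{11}$$

For either sign of $\beta$, we now have $\tau_{\min}\ge-\alpha c_1f/2$. Then (10) yields $\alpha\le\alpha_1$. When $\beta\le0$, inequality (11) now yields $\tau_{\min}\ge3f/2\ge3s_0/2$. Finally, $0<\tau_{\min}\le2g+1$ and $\beta=\tau_{\min}-\alpha t_{\min}$ give $|\beta|\le\beta_1$. ∎

**Lemma 5.3 (Distortion).** *If $A$ is large enough, then step (5) returns the topology of $T$.*

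*Proof.* Let $\zeta=s_0/10$ and $s\in[\tau_{\min},RL]$. Write $x=s-\beta_+$, so that $x\ge3s_0/2$.

By Lemmas 3.3, 4.2 and 5.2, we have $-\tilde\varphi'\ge ce^{-\Lambda x/\alpha_0}$ on $[s-\zeta,s+\zeta]$, with $c$ independent of $A$. On the same interval, the error in (9) plus $\delta^4$ is at most $3e^{-c_2Ax/2}$. Fix $A$ so large that
$$3e^{-c_2Ax/2}<\tfrac12\zeta\,c\,e^{-\Lambda x/\alpha_0}\qquad\text{for all }x\ge s_0.$$
Then
$$\hat\varphi(s-\zeta)>\tilde\varphi(s)+\delta^4,\qquad\hat\varphi(s+\zeta)<\tilde\varphi(s)-\delta^4.\tag{12}$$

Consider a pair of leaves at distance $d$. If $\alpha d+\beta\le RL$, apply (12) with $s=\alpha d+\beta$. Including the bisection error, this gives $|\hat d-(\alpha d+\beta)|<s_0/5$. Otherwise, apply (12) with $s=RL$ to get $\hat d>RL-s_0/5$.

Let $\tilde T$ be obtained from $T$ by multiplying all lengths by $\alpha$, and then adding $(\beta+\beta_1)/2$ to each pendant edge. It has the topology of $T$, its metric is $\alpha d+\beta+\beta_1$, and its edge lengths lie in $[s_0,\tilde g]$. Since $RL>5\tilde g\log_2n+s_0$, the array $\hat d+\beta_1$ is an $(s_0/5,\,5\tilde g\log_2n)$-distortion of this metric. Lemma 3.2 applies. ∎

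## 6. Proof of main theorems

*Proof of Theorem 2.* Part (1) is Lemma 5.3. Part (2) follows from Lemmas 4.3 and 5.1. The claim about $k$ is Hoeffding's inequality, with a union bound over the pairs. ∎

*Proof of Theorem 1.* Part (1) is Lemma 3.7. For part (2), we first show that $\varphi_2$ is also nondegenerate.

The two models have the same largest pairwise similarity, and the same $\lceil K_0n\rceil$-th largest. Computed in $T_1$, these two values differ by at least $\varphi_1(2g)-\varphi_1(2g+1)\ge2c_1$. Lemma 3.5, applied to $T_2$, then gives
$$\varphi_2(2f)-\varphi_2(D_0)\ge2c_1,\qquad D_0=32gK_0.$$
Now $e^{-2f\lambda}-e^{-D_0\lambda}\le\min\{D_0\lambda,e^{-2f\lambda}\}$. So the measure of $\varphi_2$ gives mass at least $c_1$ to the interval $[c_1/D_0,\ \log(1/c_1)/(2f)]$. Therefore both links lie in $\mathcal L_{\kappa'}$, for a constant $\kappa'>0$ depending only on $f,g,\kappa$.

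Run the algorithm of Theorem 2, with parameter $\kappa'$, on the common array of similarities. It does not fail, because $T_1\in A_n$. By part (1) of that theorem, its output is the topology of $T_1$ and also that of $T_2$. ∎

*Proof of Theorem 3.* For a model with link $\varphi$, let $p=\sum_x\mathbb P[s_a=x]^2$ and $\chi=\varphi-p$. Mixing gives $0\le\chi(t)\le e^{-\rho t}$ for $t\ge f$. Lemma 3.3 gives $\chi(t)\ge h(8g+1)\ge\chi_0$ for $f\le t\le8g$, where $\chi_0>0$ is a constant.

*Finding close pairs.* The agreement probability of the mixture is
$$q(a,b)=\bar p+\sum_\theta\nu_\theta\,\bar\chi_\theta(d_{T_\theta}(a,b)),$$
where the bars denote averages over the models. By Lemma 3.5, the average of $q$ over all pairs is $\bar p+o(1)$.

Estimate $q$ from the first half of the sites. Let $\Upsilon$ be the set of pairs whose estimate exceeds the average estimate by at least $\underline\nu\chi_0/2$. With probability $1-o(1)$, the following both hold:

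- $\Upsilon$ contains every pair that is within distance $8g$ in some tree;
- every pair in $\Upsilon$ is within a constant distance in some tree.

Since $\Theta\le1/\underline\nu$, each leaf then belongs to at most $B$ pairs of $\Upsilon$, for a constant $B$ independent of $D$. Condition on such a set $\Upsilon$.

*Clustering the other sites.* Let $\hat p_i$ be the sum of the squared letter frequencies at site $i$. For sites $i\neq j$ in the second half, compute
$$S_{ij}=\frac1n\sum_{\{a,b\}\in\Upsilon}\big(\mathbf 1\{s_a^i=s_b^i\}-\hat p_i\big)\big(\mathbf 1\{s_a^j=s_b^j\}-\hat p_j\big).$$
Condition on the components $\theta_i,\theta_j$ and on the models of the two sites. Apply Lemma 3.8 to the letter counts, and then to the sum above with $p_i,p_j$ in place of $\hat p_i,\hat p_j$. Except with probability $e^{-n^c}$, the statistic $S_{ij}$ is within $\chi_0^2/16$ of
$$\frac1n\sum_{\{a,b\}\in\Upsilon}\chi_i(d_{T_{\theta_i}}(a,b))\,\chi_j(d_{T_{\theta_j}}(a,b)).$$
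If $\theta_i=\theta_j$, this is at least $\chi_0^2/2$, by Lemma 3.5 with $s=1$. If $\theta_i\ne\theta_j$, separation bounds it by $1/D+Be^{-\rho D}$, which is at most $\chi_0^2/8$ for $D$ large.

So, with probability $1-o(1)$, the rule $S_{ij}>\chi_0^2/4$ partitions these sites exactly by component. With probability $1-o(1)$, each component also has at least $\underline\nu k/4$ of them. Given the components, the sites of component $\theta$ are independent. Their link on $T_\theta$ is an average of members of $\mathcal L_\kappa$, and so lies in $\mathcal L_\kappa$. Apply Theorem 2 to each class. ∎

*Proof of Theorem 4.* In the first model, the hidden process is a stationary Ornstein–Uhlenbeck process with covariance $k_1(t)=e^{-t}$, and a leaf reports its sign. In the second, the hidden process is a pair of independent stationary Ornstein–Uhlenbeck processes with rates 1 and 2 and variances $1/2$, and a leaf reports the sign of their sum. This sum has covariance $k_2(t)=(e^{-t}+e^{-2t})/2$.

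Both models are reversible. Their links $\frac12+\frac1\pi\arcsin k_i(t)$ are strictly decreasing, so they lie in $\mathcal L_\kappa$ for some $\kappa$.

A centered Gaussian vector is determined in law by its covariance. So it suffices to find regular trees with different topologies whose metrics satisfy $d_2=\psi\circ d_1$, where $\psi=k_2^{-1}\circ k_1$. A direct calculation gives $\psi(0)=0$, $2/3\le\psi'\le1$, and
$$\psi(t)=t-\log2+E(t),\qquad E(t)=\log(1+e^{-\psi(t)}).$$
The function $E$ decreases strictly to $0$, and $E(6)<0.01$.

Take three leaves $a,b,c$, together with the $2^H$ leaves of a complete binary tree of height $H$ with unit edges. For every leaf $z$ of that tree, set
$$d_1(a,b)=6,\quad d_1(b,c)=8,\quad d_1(a,c)=10,\quad d_1(b,z)=H+10,\quad d_1(a,z)=H+12.$$
Define $d_1(c,z)$ by
$$\psi(d_1(c,z))=\psi(8)+\psi(H+12)-\psi(6).$$
As $H\to\infty$, this gives $d_1(c,z)=H+14-E(6)+E(8)+o(1)$.

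For $d_1$, the four-point sums of the splits $ac|bz$ and $bc|az$ are equal. The sum for $ab|cz$ is smaller by $E(6)-E(8)+o(1)$.

For $d_2=\psi\circ d_1$, the sums of $ab|cz$ and $bc|az$ are equal by construction. The sum for $ac|bz$ is smaller by $E(8)-E(10)+o(1)$.

So the two metrics induce different quartet trees on $a,b,c,z$, each with an internal edge bounded away from zero. In both, the pendant lengths of $a,b,c,z$ are within $1/2$ of $4,2,6,H+8$, respectively.

On the complete binary tree, $d_2$ is realized by putting level $j$ at height $\psi(2j)/2$. Its edges then lie in $[2/3,1]$, and its root has height within $1/2$ of $H$. In each quartet tree, replace the end of the pendant edge of $z$ by the corresponding complete tree. This leaves a stem of length between 7 and 9.

The resulting trees realize $d_1$ and $d_2$ on $n=2^H+3$ leaves. Their edge lengths are bounded above and below independently of $H$, and their topologies differ. ∎

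## 7. Concluding remarks

- Theorems 1 and 2 use the data only through a link. The proof of Lemma 2.1 applies equally to any similarity $\langle\Phi(s_a),\Phi(s_b)\rangle$, where $\Phi$ maps observations into the unit ball of a Hilbert space. An example is the inner product of word-frequency vectors of unaligned loci that evolve under a reversible insertion–deletion process.

- The exponents, and the tree size from which our results hold, are very large, and we have not tried to optimize them. We make no claim about the practical performance of this particular algorithm.

- Our theorems do not contain the result of [17] for atypical trees. Theorem 4 shows that no statement about all regular trees can hold in our generality. Its example has a continuous hidden state, and we do not know whether such examples exist with a bounded number of hidden states.

- The coalescent example is a mixture of many similar topologies, but it has special structure. We do not treat arbitrary mixtures of similar topologies, a problem raised in [16]. We also do not treat nonreversible processes, for which similarity need not be a function of distance.
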